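\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\res}[2]{#1{\upharpoonright}#2}
\DeclareMathOperator{\proj}{proj}

\begin{document}
\title{An elementary proof of invariant uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris and Wolman proved that each of the measure, category, $K_\sigma$ and countable uniformization theorems has an $E$-invariant version exactly when the Borel equivalence relation $E$ is smooth. We give a short proof that assumes no uniformization theorem and makes no appeal to ranks or to effective basis theorems.

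As in the original proof, the Harrington--Kechris--Louveau dichotomy supplies a copy of $\E_0$ in a non-smooth relation. Everything else is derived from Lusin separation and basic facts about Borel sets, measure and category. The $K_\sigma$ case rests on a covering lemma for differences of analytic sets, and a single formula gives all of the counterexamples.
\end{abstract}

\section{Introduction}

\subsection{Invariant uniformization and smoothness}

Let $X,Y$ be Polish spaces and let $E$ be a Borel equivalence relation on $X$. The \textbf{sections} of a set $P\subseteq X\times Y$ are the sets $P_x=\{y:(x,y)\in P\}$. A map $f\colon X\to Y$ with $f(x)\in P_x$ for every $x$ is a \textbf{uniformization} of $P$. We call $P$ (resp., $f$) \textbf{$\boldsymbol E$-invariant} if $P_x$ (resp., $f(x)$) depends only on the $E$-class of $x$. We call $E$ \textbf{smooth} if its classes are the nonempty fibers of a Borel map into a Polish space.

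Our aim is a simpler proof of the following result.

\begin{thm}[Kechris--Wolman {\cite[Theorem 1.5]{KW}}]\label{thm:main}
For a Borel equivalence relation $E$ on a Polish space $X$, the following are equivalent. Here $Y$ ranges over Polish spaces, $\mu$ over probability Borel measures on $Y$, and $P$ over $E$-invariant Borel subsets of $X\times Y$.
\begin{enumerate}[label=(\roman*)]
\item $E$ is smooth.
\item Every $P$ with $\mu$-positive sections has a Borel $E$-invariant uniformization.
\item Every $P$ with non-meager sections has a Borel $E$-invariant uniformization.
\item Every $P$ with nonempty $K_\sigma$ sections has a Borel $E$-invariant uniformization.
\item Every $P$ with nonempty countable sections has a Borel $E$-invariant uniformization.
\end{enumerate}
\end{thm}

In Section~\ref{sec:main} we obtain both directions from the next statement, which we prove in full in Section~\ref{sec:selection}. Say that $Q\subseteq Z\times Y$ is \textbf{uniformizable over} $A\subseteq Z$ if there are a Borel set $B\supseteq A$ and a Borel map $g\colon B\to Y$ with $g(z)\in Q_z$ for all $z\in B$.

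\begin{thm}\label{thm:selection}
Let $Z,Y$ be Polish spaces, $Q\subseteq Z\times Y$ be Borel and $A\subseteq Z$ be analytic. Then $Q$ is uniformizable over $A$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item for some probability Borel measure $\mu$ on $Y$, $\mu(Q_z)>0$ for all $z\in A$;
\item $Q_z$ is non-meager for all $z\in A$;
\item $Q_z$ is nonempty and $K_\sigma$ for all $z\in A$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier proofs}

For smooth $E$, the proof in \cite[Section 2.1]{KW} invokes the measure and category uniformization theorems for \emph{coanalytic} sets, Hurewicz's theorem that having a $K_\sigma$ section is a coanalytic condition, and the Arsenin--Kunugui theorem. We use none of these. One separation at the outset keeps all sections Borel, which makes the large section cases elementary. The two theorems on $K_\sigma$ sections are replaced by Lemma~\ref{lem:cover}. The Arsenin--Kunugui theorem comes out as the case $A=\proj_Z(Q)$ of Theorem~\ref{thm:selection}(c).

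For non-smooth $E$, Kechris and Wolman build counterexamples for $\E_0$ and move them to $E$ by a general transfer lemma \cite[Lemma 2.3]{KW}. Its proof uses iterated separation, a complexity computation for each kind of section, the $\Delta^1_1$ basis theorem for $K_\sigma$ sets and Kleene's theorem on restricted quantification. A second argument against (ii) and (iii), due to Marks and Rossegger \cite[Remark 2.6]{KW}, gives co-countable sections, but needs a Borel diagonalization theorem of H.~Friedman and the reducibility of hyperfinite relations to $\E_0$. We instead map $X$ back to $2^\N$ and write the counterexamples directly on $X$.

Several ingredients are borrowed. Translating a meager conull set, and playing the two zero-one laws against each other, is the idea of \cite[Section 2.2]{KW}. Passing to a Borel set over the space of invariants is their approach to the $K_\sigma$ case. Inverting a reduction of a countable equivalence relation is standard, and related uses of the Lusin--Novikov theorem occur in \cite[Remark 2.6, Section 2.5]{KW}.

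The statement of Theorem~\ref{thm:selection} is not new (see Remark~\ref{rmk:classical}). Our proof of (a) and (b) is the usual one \cite[18.6]{CDST}, and Claim~\ref{claim:closed} is the Kunugui--Novikov argument \cite[28.7, 28.8]{CDST}. The shortcut in (c) is to extend Novikov's separation theorem from coanalytic sets to differences of analytic sets. The recursion that proves this extension follows Mokobodzki's proof of Novikov's theorem \cite{Mok} and the proof that the Gandy--Harrington topology is Baire. The closest earlier treatments of small sections that we know are Holick\'y's proof of Saint Raymond's theorem on $K_\sigma$ sections without transfinite induction \cite{Ho}, Kanovei's Gandy--Harrington arguments \cite{Ka}, and Shinko's proof of the Lusin--Novikov theorem by $\sigma$-ideals \cite{Sh}.

\subsection{Notation and quoted results}

We write $N_s\subseteq\N^\N$ and $V_u\subseteq2^\N$ for the basic clopen sets given by $s\in\N^{<\N}$ and $u\in2^{<\N}$. We regard $2^\N$ as the group $(\Z/2\Z)^\N$ with the fair coin measure. Let $G$ be the countable dense subgroup of finitely supported sequences, and let $\E_0$ be the equivalence relation whose classes are the cosets of $G$.

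Besides the Baire category theorem, the Borel--Cantelli lemma and the usual closure properties of analytic sets, we use the following facts. All spaces are Polish.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:sep} Two disjoint analytic sets can be separated by a Borel set \cite[14.7]{CDST}.
\item\label{F:param} Every Borel set is the image of a closed subset of $\N^\N$ under a continuous injection, and continuous injections send Borel sets to Borel sets \cite[13.7, 15.1]{CDST}.
\item\label{F:quant} For Borel $Q\subseteq Z\times Y$ and a probability Borel measure $\mu$ on $Y$, the sets $\{z:\mu(Q_z)>0\}$ and $\{z:Q_z\text{ is non-meager}\}$ are Borel \cite[17.25, 16.1]{CDST}.
\item\label{F:cube} Every Polish space is homeomorphic to a $G_\delta$ subset of $[0,1]^\N$, and $[0,1]^\N$ is a continuous image of $2^\N$ \cite[4.14, 4.18]{CDST}.
\item\label{F:01} A $G$-invariant Borel subset of $2^\N$ is null or conull, and is meager or comeager \cite[17.1, 8.47]{CDST}.
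\item\label{F:HKL} If $E$ is a non-smooth Borel equivalence relation on $X$, there is a Borel map $\pi\colon2^\N\to X$ with $a\mathrel{\E_0}b\iff\pi(a)\mathrel E\pi(b)$ \cite{HKL}.
\end{enumerate}
Only \ref{F:HKL} is deep. It is used once, for the same purpose as in \cite{KW}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Countable sets are $K_\sigma$, so (iv) implies (v). It is therefore enough to prove (ii)--(iv) when $E$ is smooth, and to refute (ii), (iii) and (v) when it is not.

\subsection{Smooth equivalence relations}

Let $S\colon X\to Z$ witness that $E$ is smooth, and let $P$ be as in (ii), (iii) or (iv). By invariance of $P$, the analytic sets
\[\{(S(x),y):(x,y)\in P\}\quad\text{and}\quad\{(S(x),y):(x,y)\notin P\}\]
are disjoint. By \ref{F:sep}, some Borel set $Q$ contains the first and misses the second, that is, $Q_{S(x)}=P_x$ for all $x$. Let $g$ be given by Theorem~\ref{thm:selection} for $Q$ and $A=S(X)$. Then $g\circ S$ is Borel and $E$-invariant, and it uniformizes $P$.

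\subsection{Non-smooth equivalence relations}

Take $\pi$ as in \ref{F:HKL} and put $Q=\{(x,a):x\mathrel E\pi(a)\}$. This set is Borel and $E$-invariant, and each of its nonempty sections is a coset of $G$. Apply Theorem~\ref{thm:selection}(c) with $A=\proj_X(Q)$. The resulting Borel set $B$ must equal $A$. Extending the resulting map by $0$ outside $A$, we get a Borel map $\rho\colon X\to2^\N$ such that
\[x\mathrel Ex'\implies\rho(x)+G=\rho(x')+G,\qquad\text{and}\qquad\rho(\pi(a))\in a+G.\]
Hence every Borel set $M\subseteq2^\N$ with $M+G=M$ determines an $E$-invariant Borel set $P^M\subseteq X\times2^\N$ by
\[P^M_x=\rho(x)+M.\]

\begin{claim}\label{claim:translate}
If $P^M$ has a Borel $E$-invariant uniformization $f$, then $M$ is both conull and comeager.
\end{claim}

\begin{proof}
The Borel map $h=f\circ\pi$ is $G$-invariant, and $h(a)\in a+M$ for all $a$. Thus $h^{-1}(\{y\})\subseteq y+M$ for all $y$. By \ref{F:01}, applied to each coordinate of $h$, some fiber of $h$ is conull and some fiber is comeager. Translations preserve both properties.
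\end{proof}

Now consider the $G$-invariant Borel set
\[M_0=\bigcup_m\{a\in2^\N:\forall n\geq m\ \exists i\in[n,2n)\ (a(i)=1)\}.\]
It is conull by the Borel--Cantelli lemma. It is meager because each set in the union is closed and misses $G$. So none of the sets $M_0$, $2^\N\setminus M_0$, $G$ is both conull and comeager. By Claim~\ref{claim:translate}, the corresponding sets $P^M$ have no Borel $E$-invariant uniformization. Their sections are, respectively, conull, comeager, and countably infinite. Thus (ii), (iii) and (v) fail. \qed

\section{Proof of Theorem~\ref{thm:selection}}\label{sec:selection}

\subsection{Large sections}\label{sec:large}

By \ref{F:param}, fix a closed set $F\subseteq\N^\N$ and a continuous bijection $e\colon F\to Q$. Put
\[Q^s=e(F\cap N_s),\qquad L_z=e^{-1}(\{z\}\times Y).\]
Each $Q^s$ is Borel, each $L_z$ is closed in $\N^\N$, and $Q^s_z\neq\emptyset$ iff $L_z$ meets $N_s$.

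Let $B_s$ be the set of $z$ for which $Q^s_z$ is $\mu$-positive in case (a), or non-meager in case (b). These sets are Borel by \ref{F:quant}. Moreover $A\subseteq B_\emptyset$ and $B_s=\bigcup_iB_{s^\frown i}$. For $z\in B_\emptyset$, define $\alpha_z\in\N^\N$ by recursively taking $\alpha_z(n)$ least such that $z\in B_{\res{\alpha_z}{(n+1)}}$. The map $z\mapsto\alpha_z$ is Borel. Since $L_z$ is closed and meets every neighbourhood of $\alpha_z$, it contains $\alpha_z$. So $e(\alpha_z)=(z,g(z))$ defines the required map $g\colon B_\emptyset\to Y$.

\subsection{A covering lemma}

\begin{lem}\label{lem:cover}
Let $\B$ be a family of Borel subsets of a Polish space that contains $\emptyset$ and is closed under countable unions. Call a set \textbf{small} if it is contained in a member of $\B$. For $n\in\N$, let $D_n=A_n\setminus A_n'$ with $A_n,A_n'$ analytic, and suppose that every analytic subset of $D_n$ is small. Then every analytic subset of $\bigcup_nD_n$ is small.
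\end{lem}

\begin{proof}
Call a set \textbf{positive} if it is analytic and not small. We first check that, for each $n$, every positive set $C$ has a positive subset disjoint from $D_n$. If $C\cap A_n'$ is positive, it is such a subset. Otherwise it is contained in some $B\in\B$. Then $(C\cap A_n)\setminus B$ is an analytic subset of $D_n$, so it is contained in some $B'\in\B$, and we take $C\setminus(B\cup B')$.

Given a positive set $C_0$, we now find a point of $C_0\setminus\bigcup_nD_n$. We construct positive sets $C_k$, continuous surjections $p_k\colon\N^\N\to C_k$, and sequences $s_{n,k}\in\N^{k-n}$ for $n\leq k$, such that
\[C_{k+1}\subseteq C_k\setminus D_k,\qquad s_{n,k}\subseteq s_{n,k+1},\qquad C_k\subseteq p_n(N_{s_{n,k}}).\]
Once $C_k$ is defined, choose any such $p_k$ and put $s_{k,k}=\emptyset$. The countably many analytic sets
\[C_k\cap\bigcap_{n\leq k}p_n(N_{s_{n,k}{}^\frown i_n}),\qquad(i_0,\dots,i_k)\in\N^{k+1},\]
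cover $C_k$, so one of them is positive. For this one, put $s_{n,k+1}=s_{n,k}{}^\frown i_n$, and let $C_{k+1}$ be a positive subset of it that is disjoint from $D_k$.

Pick $w_k\in C_k$ and let $\beta_n=\bigcup_{k\geq n}s_{n,k}$. For every $n$, continuity of $p_n$ gives $\lim_kw_k=p_n(\beta_n)\in C_n$. This limit thus lies in every $C_n$, and hence in no $D_n$.
\end{proof}

\subsection{\texorpdfstring{$K_\sigma$}{K-sigma} sections}

In case (c) we may assume that $Y=2^\N$. Indeed, by \ref{F:cube} we may view $Y$ as a $G_\delta$ subset of $[0,1]^\N$ and fix a continuous surjection $\theta\colon2^\N\to[0,1]^\N$. The Borel set $\{(z,a):(z,\theta(a))\in Q\}$ again satisfies (c), and if $g$ works for it then $\theta\circ g$ works for $Q$.

\begin{claim}\label{claim:closed}
If $C\subseteq Z\times2^\N$ is analytic and $\overline{C_z}\subseteq Q_z$ for all $z$, then $Q$ is uniformizable over $\proj_Z(C)$.
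\end{claim}

\begin{proof}
Let $\B$ consist of the countable unions of Borel rectangles $B\times V_u$ that miss $C$. The sets $T_u=\{z:C_z\cap V_u\neq\emptyset\}$ are analytic, and by hypothesis the coanalytic sets $(Z\setminus T_u)\times V_u$ cover the complement of $Q$. Any analytic subset of $(Z\setminus T_u)\times V_u$ is small, because \ref{F:sep} separates its projection from $T_u$. By Lemma~\ref{lem:cover} the complement of $Q$ is small. That is, there are Borel sets $B_i\subseteq Z$ and $u_i\in2^{<\N}$ such that
\[K=(Z\times2^\N)\setminus\bigcup_i(B_i\times V_{u_i})\]
satisfies $C\subseteq K\subseteq Q$.

Each $K_z$ is closed. By compactness, $K_z\cap V_u=\emptyset$ iff $V_u$ is covered by finitely many $V_{u_i}$ with $z\in B_i$, which is a Borel condition on $z$. So $\proj_Z(K)$ is Borel, and the lexicographically least point of $K_z$ is a Borel function of $z\in\proj_Z(K)$.
\end{proof}

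We apply Lemma~\ref{lem:cover} once more, now with $\B$ the family of Borel subsets of $Z$ over which $Q$ is uniformizable. This family is closed under countable unions: at each point, use the map attached to the first set containing it. With $e,Q^s,L_z$ as in Section~\ref{sec:large}, put
\[D_s=\{z:Q^s_z\neq\emptyset\}\setminus\{z:\overline{Q^s_z}\not\subseteq Q_z\},\qquad s\in\N^{<\N}.\]
Both sets on the right are analytic, the second being defined by
\[\exists y\,\big[y\notin Q_z\ \&\ \forall n\,\exists y'\in Q^s_z\ (\res{y'}{n}=\res{y}{n})\big].\]
Every analytic $A'\subseteq D_s$ is small, by Claim~\ref{claim:closed} for $C=Q^s\cap(A'\times2^\N)$.

It remains to see that the sets $D_s$ cover $A$. Let $z\in A$ and write $Q_z=\bigcup_mH_m$ with each $H_m$ compact. The nonempty closed set $L_z$ is the union of the closed sets $e^{-1}(\{z\}\times H_m)$. By the Baire category theorem, one of these contains a nonempty set of the form $L_z\cap N_s$. Then $\emptyset\neq Q^s_z\subseteq H_m\subseteq Q_z$, so $z\in D_s$.

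By Lemma~\ref{lem:cover}, $A$ is small, so $Q$ is uniformizable over $A$. \qed

\begin{rmk}\label{rmk:classical}
A reader who grants the classical theorems quoted in \cite{KW} can omit Section~\ref{sec:selection}. The set of $z$ for which $Q_z$ is $\mu$-positive (resp., non-meager, $K_\sigma$) is coanalytic, by \ref{F:quant} or by Hurewicz's theorem \cite[35.47]{CDST}. By \ref{F:sep} it contains a Borel superset of $A$, over which the Borel uniformization theorems \cite[18.6, 18.18]{CDST} apply. For such a reader, Section~\ref{sec:main} is the whole proof of Theorem~\ref{thm:main}.
\end{rmk}

\end{document}
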